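\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbf H}
\newcommand{\BB}{\mathbf B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{Q.E.D.}
\allowdisplaybreaks

\title{Differentiable sphere theorems for Lagrangian and Legendrian submanifolds beyond positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two differentiable sphere theorems for Lagrangian and Legendrian submanifolds. The first enlarges the Ricci curvature deficit allowed by Sun and Sun from $2/(n-2)$ to $1$ in every dimension $n\ge4$, which is the optimal order in $n$. The second is a sharp scalar curvature pinching theorem in high dimensions. Both follow from new convergence theorems for the Ricci flow.
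\end{abstract}

\section{Introduction}

Let $M^n$ be a closed connected immersed Lagrangian submanifold of a K\"ahler manifold $N^{2n}$, with second fundamental form $\BB$, mean curvature vector $\HH=\tr\BB$ and scalar curvature $R_M$. The cubic form $\langle\BB(X,Y),JZ\rangle$ is symmetric, so sphere theorems for $M$ may hold under weaker pinching than for general submanifolds.

Throughout, $\kappa$ is a function on $M$ which bounds from above the sectional curvatures of $N$ on planes tangent to $M$, and
\[
\Lambda:=\kappa+\frac{|\HH|^2}{n(n+2)} .
\]
If the holomorphic sectional curvatures of $N$ lie in $[\tilde K_{\min},\tilde K_{\max}]$, one may take $\kappa=\frac14(3\tilde K_{\max}-2\tilde K_{\min})$, see \cite[Proposition 4.1]{SS}. We write $Ric^{[k]}_{\min}$ for the sum of the $k$ smallest eigenvalues of the Ricci tensor. The average Ricci curvature of $M$ is at most $(n-1)\Lambda$.

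In a complex space form of holomorphic sectional curvature $4\kappa\ge0$, Li and Wang \cite{LW} showed that $|\BB|^2\le\frac{3}{n+3/2}|\HH|^2+2\kappa$ makes $M$ diffeomorphic to a spherical space form. Sun and Sun treated general K\"ahler manifolds.

\begin{theorem}[{\cite[Theorems A and B]{SS}}]\label{thmSS}
Let $M$ be simply connected, $n\ge4$, and $\kappa=\frac14(3\tilde K_{\max}-2\tilde K_{\min})$.

(i) If $\frac12Ric^{[2]}_{\min}\ge\big(n-1-\frac2{n-2}\big)\Lambda$, strictly at some point, then $M$ is diffeomorphic to $\mathbb S^n$.

(ii) If $n\ge5$ and $R_M\ge(n^2-n-6)\kappa+\frac{3n-7}{3n+2}|\HH|^2$, strictly at some point, then $M$ is homeomorphic to $\mathbb S^n$.
\end{theorem}

Both hypotheses give nonnegative isotropic curvature. By the classification of Brendle \cite{B19} and Brendle--Tsiamis \cite{BT}, the conclusion of (ii) is now a diffeomorphism as well. Cui and Sun went beyond isotropic curvature by using stable currents.

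\begin{theorem}[\cite{CS}]\label{thmCS}
A closed simply connected Legendrian submanifold of $\mathbb S^{2n+1}$, $n\ge5$, is homeomorphic to $\mathbb S^n$ if $|\BB|^2\le\delta_n(|\HH|)$, where
\[
\delta_n(h)=\frac{(n-1)(n+2)}n+\frac{n^2+3n-2}{2n^2}h^2-\frac{(n-1)(n-2)}{2n^2}h\sqrt{h^2+4n}.
\]
\end{theorem}

The function $\delta_n$ is due to Luo and Sun \cite{LS}. Cui and Sun in fact need only $b_1(M)=0$ and $|\BB|^2<F_n(|\HH|)$, for a larger function $F_n(h)$ which equals $\frac3nh^2+\frac{12(n-2)}n$ when $n\ge7$ and $h$ is large. Their method does not determine the smooth structure.

Our first theorem replaces the deficit $\frac2{n-2}$ in Theorem \ref{thmSS}(i) by $1$, and the second weak Ricci curvature by the fourth.

\medskip
\noindent\textbf{Theorem A:} {\it Let $M^n$, $n\ge4$, be a closed Lagrangian submanifold of a K\"ahler manifold. Suppose that
\begin{equation}\label{eA}
\tfrac14Ric^{[4]}_{\min}\ge(n-2)\Lambda ,
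\end{equation}
strictly at some point. If $M$ is simply connected, then it is diffeomorphic to $\mathbb S^n$. If $n\ge9$, then $M$ is diffeomorphic to a spherical space form without any topological assumption.}

\begin{corollary}
A closed simply connected Lagrangian submanifold $M^n$, $n\ge4$, of a complex space form of holomorphic sectional curvature $c$ is diffeomorphic to $\mathbb S^n$ if $Ric>\frac{n-2}4c+\frac{n-2}{n(n+2)}|\HH|^2$.
\end{corollary}

\begin{remark}
The order of the deficit is optimal: $n-2$ cannot be replaced by $n-29$ (Example \ref{ex2}). We do not know the best constant. As a pointwise condition, \eqref{eA} does not imply $|\BB|^2<F_n(|\HH|)$ (Example \ref{ex3}). For arbitrary submanifolds of the unit sphere, Xu and Gu \cite{XG} obtained a homeomorphism from $Ric>(n-2)(1+|\HH|^2/n^2)$ and conjectured a diffeomorphism. The Legendrian form of Theorem A confirms this for Legendrian submanifolds.
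\end{remark}

Our second theorem concerns the scalar curvature. For $0<t<n$ put
\[
a_t=\frac{3n-2-t^2}{n^2-t^2},\qquad b_t=\frac{2(n-1)(t+2)}{n+t}.
\]

\noindent\textbf{Theorem B:} {\it For every $t_0>1$ there is $\epsilon>0$, independent of $n$, with the following property. Let $M^n$ be a closed Lagrangian submanifold of a K\"ahler manifold, and let $\kappa\ge0$. Suppose that at each point there is $t\in[t_0,\epsilon n]$ with
\begin{equation}\label{eB}
R_M\ge\big(n(n-1)-b_t\big)\kappa+(1-a_t)|\HH|^2,
\end{equation}
and that the inequality is strict at some point. Then $M$ is diffeomorphic to a spherical space form.}
\medskip

In a complex space form of holomorphic sectional curvature $4\kappa$, condition \eqref{eB} reads $|\BB|^2\le a_t|\HH|^2+b_t\kappa$. It is sharp for every admissible $t$: neither $a_t$ nor $b_t$ can be increased (Example \ref{ex1}). For large $n$, the case $t=\frac32$ contains the theorem of Li and Wang, and $t=\sqrt{3n-2}$ gives the following.

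\begin{corollary}\label{corB}
For all sufficiently large $n$, a closed Lagrangian submanifold of $\mathbb{CP}^n(4)$ with $|\BB|^2<2\sqrt{3n-2}-2$ is diffeomorphic to a spherical space form. The constant is optimal.
\end{corollary}

\begin{remark}
The constant $b_t$ grows to the order $n$, where Theorem \ref{thmSS}(ii) has $6$. Also $a_th^2+b_t=\delta_n(h)$ for $h=(n-t)/\sqrt t$. So for $\kappa=1$, Theorem B allows the full bound $\delta_n$ wherever $\sqrt{n/\epsilon}\le|\HH|\le(n-t_0)/\sqrt{t_0}$. It determines the smooth structure on part of the range of \cite{CS}, with no assumption on the topology of $M$ and in any K\"ahler manifold. It does not contain Theorem \ref{thmSS}(ii) or Theorem \ref{thmCS}. We do not compute $\epsilon$, and the statement is empty for $n<t_0/\epsilon$.
\end{remark}

Theorems A and B rest on two intrinsic results. Let $W$ be the Weyl tensor, $\mathring{Ric}$ the trace-free Ricci tensor and $\lambda=R_M/n$. All norms are full tensor norms.

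\medskip
\noindent\textbf{Theorem C:} {\it A closed Riemannian manifold of dimension $n\ge9$ is diffeomorphic to a spherical space form if
\[
\sqrt{\tfrac{n-1}n}\,|\mathring{Ric}|+\tfrac{\sqrt3}2|W|\le\lambda ,
\]
strictly at some point.}

\medskip
\noindent\textbf{Theorem D:} {\it For every $L>0$ there are $\epsilon_1>0$ and $n_1$ with the following property. A closed Riemannian manifold of dimension $n\ge n_1$ is diffeomorphic to a spherical space form if $Ric\ge0$, $Ric>0$ at some point, and}
\[
|Ric|^2-\frac{R_M^2}{n-1}\le L\lambda\,Ric_{\min},\qquad |W|^2\le\epsilon_1^2\lambda\,Ric_{\min}.
\]

Pinching by norms of curvature goes back to Huisken \cite{Hu}, Margerin \cite{Ma} and Nishikawa. Huisken's condition requires $|W|=O(\lambda/n)$, while Theorems C and D allow $|W|$ of order $\lambda$. In Theorem C the product $\mathbb S^1\times\mathbb S^{n-1}$ gives equality. The quadratic part of the cone in its proof is of Huisken--Margerin type. We also recall that B\"ohm and Wilking have announced invariant cones defined by norm conditions in high dimensions; we do not use that work. Corollary \ref{corB} is a Lagrangian counterpart of the theorem of Lei and Xu \cite{LX} under $|\BB|^2<2\sqrt{n-1}$, which was proved by mean curvature flow.

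Section 2 fixes notation and gives a convergence criterion. Section 3 contains the algebraic estimates. Theorems C and D are proved in Section 4, and Theorems A and B in Section 5. Section 6 treats the Legendrian case and the examples.

\section{Preliminaries}

For symmetric two-tensors $A,B$ and an algebraic curvature tensor $R$, put
\[
(A\wedge B)_{ijkl}=\tfrac12(A_{ik}B_{jl}+B_{ik}A_{jl}-A_{il}B_{jk}-B_{il}A_{jk}),\qquad R(A)_{ik}=R_{ijkl}A_{jl}.
\]
Then $I=g\wedge g$ is the curvature tensor of the unit sphere, $|A\wedge B|\le\sqrt2|A||B|$, and $\langle R,A\wedge B\rangle=2\langle R(A),B\rangle$. We denote the trace-free part of $A$ by $A_0$ and the Weyl part of $R$ by $R_W$. Thus
\begin{equation}\label{weyl}
\begin{aligned}
R_W&=R-\tfrac2{n-2}Ric\wedge g+\tfrac{\mathrm{scal}}{(n-1)(n-2)}I,\\
|R_W|^2&=|R|^2-\tfrac4{n-2}|Ric|^2+\tfrac{2\,\mathrm{scal}^2}{(n-1)(n-2)}.
\end{aligned}
\end{equation}

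Let $M$ be Lagrangian and $\sigma_{ijk}=\langle\BB(e_i,e_j),Je_k\rangle$. For a symmetric cubic form $\varsigma$ set $\tilde R(\varsigma)_{ijkl}=\varsigma_{ikm}\varsigma_{jlm}-\varsigma_{ilm}\varsigma_{jkm}$. The ambient curvature tensor restricts to $TM$ as $\kappa I-D$, where $D$ has nonnegative sectional curvature. With $\Sigma=\mathrm{scal}(D)$ we have $0\le Ric(D)\le\frac12\Sigma g$. The Gauss equation is
\begin{equation}\label{gauss}
R=\kappa I-D+\tilde R(\sigma),\qquad R_M=n(n-1)\kappa-\Sigma+|\HH|^2-|\sigma|^2 .
\end{equation}
If $\sigma_{ijk}=\varsigma_{ijk}+\mu_i\delta_{jk}+\mu_j\delta_{ik}+\mu_k\delta_{ij}$ for some vector $\mu$, expansion gives
\begin{equation}\label{split}
R=2P\wedge g+U,\qquad U=\tilde R(\varsigma)-D,\qquad P=\tfrac12(\kappa+|\mu|^2)g+\mu\otimes\mu+\varsigma(\mu,\cdot,\cdot).
\end{equation}
In particular $W=U_W$. For $\mu=\tr\sigma/(n+2)$, the form $\varsigma$ is the trace-free part $\mathring\sigma$. In that case
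\begin{equation}\label{trace}
G:=-Ric(U)\ge0,\quad S:=\tr G=|\mathring\sigma|^2+\Sigma,\quad \tr P=\tfrac n2\Lambda,\quad \lambda=(n-1)\Lambda-\tfrac Sn .
\end{equation}

For an orthonormal four-frame let $\mathcal I(R)=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}$. We use three known results.

\begin{lemma}[\cite{SS}]\label{lemSS}
For $U=\tilde R(\mathring\sigma)-D$ one has $\mathcal I(U)\ge-\frac23\sum_{i=1}^4G_{ii}$.
\end{lemma}

For $\tilde R(\mathring\sigma)$ this is the last lemma of \cite[Section 3]{SS} with zero trace. For $-D$ it follows from $\frac34\mathcal I(D)\le\sum_{i<j\le4}D_{ijij}$, which is a consequence of the polarization identity in the proof of \cite[Theorem B]{SS}.

\begin{lemma}[\cite{Se,BT}]\label{lemPIC}
A closed simply connected manifold of dimension $n\ge4$ whose isotropic curvature is nonnegative everywhere and positive at some point is diffeomorphic to $\mathbb S^n$.
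\end{lemma}

Indeed, it has a metric of positive isotropic curvature by \cite{Se}. By \cite[Theorem 1.1]{BT} it is then a connected sum of standard quotients of $\mathbb S^n$ and $\mathbb S^{n-1}\times\mathbb R$, and all summands must be spheres. We use this lemma only for $n\le8$.

\begin{lemma}\label{lemDDVV}
Let $A_1,\dots,A_m$ be real $n\times n$ matrices and $\mathcal K=\sum_{i,j}|[A_i,A_j]|^2$.

(i) {\rm(\cite{GT,Lu})} If they are symmetric, then $\mathcal K\le(\sum|A_i|^2)^2$.

(ii) {\rm(\cite{Ge,BI})} If they are skew-symmetric, then $\mathcal K\le\frac23(\sum|A_i|^2)^2$ and $|[A_i,A_j]|\le|A_i||A_j|$.
\end{lemma}

Under the Ricci flow, in a moving orthonormal frame, $\partial_tR=\Delta R+2Q(R)$, where
\[
Q(R)_{ijkl}=\tfrac12R_{ijpq}R_{klpq}+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}.
\]
The ODE $R'=Q(R)$ gives $Ric'=R(Ric)$ and $W'=Q(W)+\frac1{n-2}(\mathring{Ric}\wedge\mathring{Ric})_W$; see \cite{Hu} and \cite[Section 2]{BW}. For $\lambda>0$ put $r=\mathring{Ric}/\lambda$ and $w=W/\lambda$. A dot denotes $\lambda^{-1}$ times the right derivative along the ODE. Then $\dot\lambda=(1+|r|^2/n)\lambda$ and
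\begin{equation}\label{ode}
\begin{aligned}
\dot r&=w(r)-\tfrac1{n-1}r-\tfrac2{n-2}(r^2)_0-\tfrac1n|r|^2r,\\
\dot w&=Q(w)+\tfrac1{n-2}(r\wedge r)_W-\big(1+\tfrac1n|r|^2\big)w .
\end{aligned}
\end{equation}
The next lemma is a form of Hamilton's convergence criterion.

\begin{lemma}\label{lemconv}
Let $\Phi(r,w)\ge0$ be a convex $O(n)$-invariant function on an open convex invariant neighbourhood of $0$, vanishing only at $0$. Let $\Phi_0>0$ be such that $\{\Phi\le\Phi_0\}$ is compact and $\dot\Phi\le0$ on it. Suppose that for each $\Phi_1<\Phi_0$ there is $\eta>0$ with $\dot\Phi\le-\eta\Phi$ on $\{\Phi\le\Phi_1\}$. Put $\mathcal C=\{0\}\cup\{\lambda>0,\ \Phi\le\Phi_0\}$. If the curvature tensor of a closed connected manifold lies in $\mathcal C$ everywhere, and $\lambda>0$ and $\Phi<\Phi_0$ at some point, then the manifold is diffeomorphic to a spherical space form.
\end{lemma}

\begin{proof}
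The function $\lambda\Phi$ is convex in $R$. So $\mathcal C$ is a closed convex cone, invariant under the ODE, with $I$ in its interior. Choose a smooth $\psi\ge0$, $\psi\not\equiv0$, with $R-\psi I\in\mathcal C$. Solve $\partial_t\psi=\Delta\psi-K\psi$ along the Ricci flow on a short time interval. The tensor $R_1=R-\psi I$ satisfies
\[
\partial_tR_1=\Delta R_1+2Q(R_1)+\big[K\psi I+2Q(R)-2Q(R_1)\big].
\]
The bracket is $\psi(KI+O(1))$, so it lies in $\mathcal C$ for a large constant $K$. Hamilton's maximum principle \cite{Ha} gives $R_1\in\mathcal C$. Since $\psi>0$ at positive times, we may restart the flow with $\lambda>0$ and $\Phi\le\Phi_1<\Phi_0$ everywhere.

Choose $\eta'\in(0,1)$ with $\eta'(1+|r|^2/n)\le\eta$ on $\{\Phi\le\Phi_1\}$. For large $K'$ the set
\[
\{0\}\cup\{\lambda>0,\ \Phi\le\Phi_1,\ \lambda\Phi\le K'\lambda^{1-\eta'}\}
\]
contains the curvature tensor at every point. It is closed, convex, and invariant under $O(n)$ and the ODE. On it, $(r,w)\to0$ as $|R|\to\infty$. It is therefore a pinching set, and the normalized flow converges to a metric of constant positive curvature (\cite[Section 5]{Ha}, \cite[Chapter 5]{B10}).
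\end{proof}

\section{Some algebraic estimates}

The first estimate is independent of the dimension. Its use of commutators follows the treatment of Yang--Mills fields by Bourguignon and Lawson \cite{BL}.

\begin{lemma}\label{lemcubic}
Every algebraic curvature tensor satisfies $\langle Q(R),R\rangle\le\frac{\sqrt3}2|R|^3$.
\end{lemma}

\begin{proof}
We have $\langle Q(R),R\rangle=\frac12R_{ijkl}R_{ijpq}R_{klpq}+2R_{ijkl}R_{ipkq}R_{jplq}$. Fix $i$ and consider the skew-symmetric matrices $(T_j)_{kl}=R_{ijkl}$. Put
\[
\mathcal N_{abcd}=\sum_j(T_j)_{ab}(T_j)_{cd},\qquad K_{abcd}=[T_a,T_b]_{cd},\qquad |T|^2=\sum_j|T_j|^2 .
\]
The terms with this value of $i$ add up to $\frac12\langle R,\mathcal N-2K\rangle$. The expression $\langle T_j,[T_a,T_b]\rangle$ is totally skew-symmetric in $j,a,b$. Hence the Bianchi identity gives
\[
\langle\mathcal N,K\rangle=\sum_{j,a,b}R_{ijab}\langle T_j,[T_a,T_b]\rangle=0 .
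\]
Rotate the family $(T_j)$ so that its members are mutually orthogonal. This changes neither $|\mathcal N|$ nor $|K|$, and now $|\mathcal N|^2=\sum|T_j|^4$. Lemma \ref{lemDDVV}(ii) gives $|\mathcal N|^2+|K|^2\le|T|^4$ and $3|K|^2\le2|T|^4$. Thus $|\mathcal N-2K|^2=|\mathcal N|^2+4|K|^2\le3|T|^4$. Apply the Cauchy--Schwarz inequality and sum over $i$.
\end{proof}

For a trace-free symmetric tensor $r\ne0$, define $X\ge0$ and $\gamma$ by
\begin{equation}\label{Xg}
|(r\wedge r)_W|=\sqrt{\tfrac{2(n-2)}{n-1}}\,X|r|^2,\qquad \tr r^3=-\tfrac{n-2}{\sqrt{n(n-1)}}\,\gamma|r|^3 .
\end{equation}
For $r=0$ put $X=\gamma=0$.

\begin{lemma}\label{lemX}
We have $X^2+\gamma^2\le1$. If $n\ge9$, then also $X^2\le\frac{2(n-1)}n(1-\gamma)$.
\end{lemma}

\begin{proof}
Let $|r|=1$. Since $|r\wedge r|^2=2-2|r^2|^2$ and $Ric(r\wedge r)=-r^2$, formula \eqref{weyl} gives
\[
X^2=1-\tfrac{n(n-1)}{(n-2)^2}|(r^2)_0|^2 .
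\]
The first claim follows from $|(r^2)_0|\ge|\tr r^3|$. It implies the second when $1-\gamma\ge2/n$.

Diagonalize $r$ with its smallest eigenvalue first. Write $r=-aE+\rho$, where $E=\operatorname{diag}(n-1,-1,\dots,-1)/\sqrt{n(n-1)}$ and $\rho$ is trace-free on $e_1^\perp$. With $b=|\rho|$ we have $a>0$ and $a^2+b^2=1$. Using $|(r^2)_0|\ge|\langle r^2,E\rangle|$, and the first claim for $\rho$, we get
\[
X^2\le1-\Big(1-\frac{n-1}{n-2}b^2\Big)^2\le\frac{2(n-1)}{n-2}b^2,\qquad \gamma\le a^3+b^3-\frac{3ab^2}{n-2}.
\]
If $b\le0.4$, then $a-b\ge\frac12$. Since $1-a^3\ge b^2(a+\frac12)$, we obtain $1-\gamma\ge\frac n{n-2}b^2$, which suffices. If $0.4\le b\le0.8$, then $a^3+b^3\le0.834$ and $3ab^2\ge0.43$, so $1-\gamma\ge0.166+\frac{0.43}{n-2}>\frac2n$. If $b\ge0.8$, then $\tr r^3\ge r_{11}$ gives $\gamma\le\frac{n-1}{n-2}a<0.7<1-\frac2n$.
\end{proof}

\begin{lemma}\label{lemW}
If $n\ge9$, then $\frac{\sqrt3}2|W|\le\frac{n-2}nS$, with $S$ as in \eqref{trace}.
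\end{lemma}

\begin{proof}
Put $c_n=\frac43(\frac{n-2}n)^2$. It suffices to prove $|D_W|^2\le c_n\Sigma^2$ and $|\tilde R(\mathring\sigma)_W|^2\le c_n|\mathring\sigma|^4$.

The matrix $D(x,\cdot,x,\cdot)$ is nonnegative, so its norm is at most its trace. Squaring and averaging over a standard Gaussian vector $x$ gives
\[
|Ric(D)|^2+\tfrac32|D|^2\le\Sigma^2+2|Ric(D)|^2 .
\]
Insert this in \eqref{weyl}, and use $\frac23\ge\frac4{n-2}$ and $|Ric(D)|^2\le\frac12\Sigma^2$. The result is $|D_W|^2\le\frac{n-3}{n-1}\Sigma^2\le c_n\Sigma^2$.

Next let $|\mathring\sigma|=1$, $\tilde R=\tilde R(\mathring\sigma)$ and $\Gamma=-Ric(\tilde R)$. With $A_i=\mathring\sigma(e_i,\cdot,\cdot)$ we have $\tilde R_{ijkl}=[A_i,A_j]_{kl}$, so $|\tilde R|\le1$ by Lemma \ref{lemDDVV}(i). This settles $n\ge15$, where $c_n>1$.

For smaller $n$ we use a projection from \cite{LSY}. The full symmetrization $\mathcal A$ of $\mathring\sigma_{ijm}\mathring\sigma_{klm}$ has $3|\mathcal A|^2=3|\Gamma|^2-|\tilde R|^2$ and trace $\frac23\Gamma$. Its component orthogonal to the trace-free tensors has squared norm $\frac{8|\Gamma|^2}{3(n+4)}-\frac4{3(n+2)(n+4)}$. Hence $(3n+4)|\Gamma|^2\ge(n+4)|\tilde R|^2-\frac4{n+2}$. By \eqref{weyl} and $|\tilde R|\le1$,
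\[
|\tilde R_W|^2\le\omega_n:=1-\frac{4\big(n+4-\frac4{n+2}\big)}{(n-2)(3n+4)}+\frac2{(n-1)(n-2)} .
\]
The following bounds finish the proof:
\[
\begin{array}{c|cccccc}
n&9&10&11&12&13&14\\\hline
\omega_n<&0.803&0.83&0.85&0.87&0.88&0.89\\
c_n>&0.806&0.85&0.89&0.92&0.95&0.97
\end{array}\qedhere
\]
\end{proof}

\begin{lemma}\label{lemRic}
If $n\ge8$ and $m=\lambda-\frac14Ric^{[4]}_{\min}$, then $|\mathring{Ric}|\le\sqrt{n(n-1)}\,m$.
\end{lemma}

\begin{proof}
Let $p_1\le\dots\le p_n$ be the eigenvalues of $\mathring{Ric}+mg$. Then $\sum_{i\le4}p_i=0$, $p_4\ge0$ and $\sum_{i\ge5}p_i=nm$. Moreover
\[
\sum_{i\le4}p_i^2=\sum_{i\le4}(p_4-p_i)^2-4p_4^2\le12p_4^2\le\sum_{i,j\ge5,\ i\ne j}p_ip_j .
\]
Thus $|\mathring{Ric}|^2+nm^2=\sum p_i^2\le n^2m^2$.
\end{proof}

\begin{lemma}\label{lemB}
Let $\kappa\ge0$ and $1<t_0\le t\le n/100$. If \eqref{eB} holds at a point, then $Ric\ge0$ there, and $Ric>0$ if \eqref{eB} is strict. Moreover, with $C$ depending only on $t_0$,
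\[
|Ric|^2-\frac{R_M^2}{n-1}\le C\lambda\,Ric_{\min},\qquad |W|^2\le C\frac{t^2}{n^2}\lambda\,Ric_{\min}.
\]
\end{lemma}

\begin{proof}
All implied constants depend only on $t_0$. Let $e_1$ be an eigenvector for $Ric_{\min}$. For $i,j,l\ge2$ write
\[
\sigma_{111}=\alpha,\quad\sigma_{11i}=u_i,\quad\sigma_{1ij}=\beta\delta_{ij}+\chi_{ij},\quad
\sigma_{ijl}=\psi_{ijl}+v_i\delta_{jl}+v_j\delta_{il}+v_l\delta_{ij},
\]
with $\chi$ and $\psi$ trace-free. With $\tilde R_{11}=Ric(\tilde R(\sigma))_{11}$ we have
\begin{align*}
|\sigma|^2&=\alpha^2+3(n-1)\beta^2+3|u|^2+3(n+1)|v|^2+3|\chi|^2+|\psi|^2,\\
|\HH|^2&=(\alpha+(n-1)\beta)^2+|u+(n+1)v|^2,\\
\tilde R_{11}&=(n-1)(\alpha\beta-\beta^2)+(n+1)\langle u,v\rangle-|u|^2-|\chi|^2 .
\end{align*}
Put $k=b_t/(n-1)\le6t/n$ and $\zeta=\alpha+(t-1)\beta$. Comparing coefficients gives
\begin{align*}
|\sigma|^2-a_t|\HH|^2+k\tilde R_{11}={}&(1-a_t)\zeta^2+(3-k)|\chi|^2+|\psi|^2+(3-a_t-k)|u|^2\\
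&+\frac{(n+1)(n-2)}{n^2-t^2}\big[2(t-1)\langle u,v\rangle+(t^2-1)|v|^2\big].
\end{align*}
Here $|a_t|\le0.04$, $k\le0.06$, and the last fraction lies in $[0.98,1.01]$. The bracket is at least $\frac12(t^2-1)|v|^2-2|u|^2$. By \eqref{gauss}, the hypothesis says $b_t\kappa\ge\Sigma+|\sigma|^2-a_t|\HH|^2$. Also $k\,Ric_{11}\ge b_t\kappa-\frac k2\Sigma+k\tilde R_{11}$. Therefore
\begin{equation}\label{coer}
\Sigma+\zeta^2+|\chi|^2+|\psi|^2+|u|^2+t^2|v|^2\le Ck\,Ric_{11},
\end{equation}
strictly if \eqref{eB} is strict. This proves the first assertion.

If $\lambda=0$, then $\kappa$, $\HH$, $\sigma$ and $D$ vanish, so $R=0$. Otherwise rescale so that $\lambda=n$, and put $x=Ric_{11}/n\in[0,1]$. Then $\kappa\le2$ by \eqref{eB}, and the left side of \eqref{coer} is $O(tx)$. From
\[
0\le Ric_{11}\le(n-1)(\kappa+\zeta\beta-t\beta^2)+(n+1)|u||v|
\]
we get $\beta=O(t^{-1/2})$.

Apply \eqref{split} with $\mu=\beta e_1+v=O(t^{-1/2})$. Then $\varsigma=(\alpha-3\beta)e_1^{\otimes3}+\varsigma'$, where
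\[
\alpha-3\beta=O(\sqrt t),\qquad |\varsigma'|=O(\sqrt{tx}),\qquad \tr\varsigma=(\alpha-3\beta)e_1+u-v=O(\sqrt t).
\]
We have $\tilde R(e_1^{\otimes3})=0$, and the Gaussian average in the proof of Lemma \ref{lemW} gives $|D|\le\Sigma$. Hence $|U|$ and $|Ric(U)|$ are $O(t\sqrt x)$. Since $W=U_W$, this proves the estimate for $W$.

On $e_1^\perp$, the tensor $P$ differs from a multiple of $g$ by $O(\sqrt x)$. As $Ric=(n-2)P+(\tr P)g+Ric(U)$, the trace-free part $\rho$ of $\lambda^{-1}Ric|_{e_1^\perp}$ is $O(\sqrt x)$. Finally,
\[
\lambda^{-2}\Big(|Ric|^2-\frac{R_M^2}{n-1}\Big)=|\rho|^2+\frac n{n-1}\big((1-x)^2-1\big)\le|\rho|^2 .\qedhere
\]
\end{proof}

\section{Sphere theorems for Riemannian manifolds}

In both proofs we construct a function to which Lemma \ref{lemconv} applies.

\begin{proof}[Proof of Theorem C]
Put
\[
Y=\sqrt{\tfrac{n-1}n}\,|r|,\qquad V=\sqrt{\tfrac{(n-1)(n-2)}{2n}}\,|w|,\qquad \beta=\sqrt{\tfrac{3n}{2(n-1)(n-2)}} .
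\]
Then $\beta V=\frac{\sqrt3}2|w|$. Since $n\ge9$, we have $\beta^2<\frac14$, $(n-1)\beta^2<2$ and $\sqrt n\le(n-1)\beta$. By \eqref{ode}, \eqref{Xg} and Lemma \ref{lemcubic},
\begin{align*}
(n-1)\dot Y&\le J_1:=Y\big(\sqrt nXV+2\gamma Y-1-Y^2\big),\\
(n-1)\dot V&\le J_2:=\sqrt nXY^2-Y^2V-(n-1)V(1-\beta V).
\end{align*}
The two inequalities of Lemma \ref{lemX} give two bounds for $YJ_1+VJ_2$. With $q=\sqrt{Y^2+nV^2}$, the first gives $\sqrt nXV+\gamma Y\le q$, and so
\begin{equation}\label{b1}
YJ_1+VJ_2\le(n-1)V^2(Y^2+\beta V-1)-Y^2(q-1)^2 .
\end{equation}
The second gives $2\gamma Y-1-Y^2\le-\frac n{n-1}YX^2-(1-Y)^2$. Maximizing over $X$, we get
\begin{equation}\label{b2}
YJ_1+VJ_2\le V^2\big[(n-1)(Y-1+\beta V)-Y^2\big]-Y^2(1-Y)^2 .
\end{equation}
Define
\[
\Phi=\max_{0\le b\le\beta}\big(\sqrt{1-b^2}\,Y+bV\big).
\]
This is a norm in $(r,w)$, and a nondecreasing $C^1$ function of $(Y,V)\ne0$. Since $\Phi\le Y+\beta V$, the hypothesis gives $\Phi\le1$ wherever $R\neq0$, strictly at some point. We take $\Phi_0=1$ and estimate $\dot\Phi$ for $0<\Phi\le1$.

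\emph{Case 1: $V\le\beta\sqrt{Y^2+V^2}$ and $(n-1)\beta V\le1$.} Here $\Phi^2=Y^2+V^2$, and \eqref{b2} gives
\[
(n-1)\Phi\dot\Phi\le-V^2(1-Y)(n-2-Y)-Y^2(1-Y)^2\le-(1-\Phi)^2\Phi^2 .
\]

\emph{Case 2: $V\le\beta\sqrt{Y^2+V^2}$ and $(n-1)\beta V\ge1$.} Again $\Phi^2=Y^2+V^2$. We claim that the right side of \eqref{b1} is negative on this compact set. This is clear if $Y^2<1-\beta V$, so assume $Y^2\ge1-\beta V$. Then $1-Y^2\le(n-1)\beta^2V^2\le2V^2$, and
\[
q^2-1\ge(n-2)V^2\ge\frac{2(n-2)^2}{3n(n-1)}\ge\frac{49}{108}.
\]
Hence $q>\frac65$ and $(q-1)^2\ge\frac1{11}(q^2-1)\ge\frac7{11}V^2$. With $\xi=V/\beta\in[0,1]$ we also have
\[
(n-1)(Y^2+\beta V-1)\le(n-1)V(\beta-V)\le2\xi(1-\xi)\le\tfrac35\big(1-\tfrac\xi4\big)\le\tfrac35Y^2 .
\]
The claim follows because $\frac35<\frac7{11}$.

\emph{Case 3: $V>\beta\sqrt{Y^2+V^2}$.} Write $Y=\sqrt{1-\beta^2}\,m$ and $V=\beta m+h$ with $h>0$. Then $\Phi=m+\beta h$ and
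\[
(n-1)\dot\Phi\le J(h):=\sqrt{1-\beta^2}\,J_1+\beta J_2 .
\]
Apply \eqref{b1} at $(Y,\beta m)$ and use $Y^2+\beta^2m\le m$. This gives $J(0)\le-(n-1)\beta^2m(1-m)$. Moreover,
\begin{align*}
J(h)-J(0)&=h\big[\sqrt nX(1-\beta^2)m-\beta Y^2+(n-1)\beta(2\beta^2m+\beta h-1)\big]\\
&\le(n-1)\beta h\,(\beta^2m+\Phi-1).
\end{align*}
Adding, we get $\dot\Phi\le-\beta V(1-\Phi)\le-\beta^2\Phi(1-\Phi)$.

The three cases verify the assumptions of Lemma \ref{lemconv}.
\end{proof}

For Theorem D we separate two time scales. In high dimensions $w$ approaches $\frac1n(r\wedge r)_W$ quickly, and $r$ then moves slowly.

\begin{proof}[Proof of Theorem D]
Implied constants depend only on $L$, and $n$ is taken large in terms of $L$.

\emph{Step 1: the function.} Put $\nu=\frac n{n-1}$ and $\eps_e=\frac1{n-1}(n\,e\otimes e-g)$ for a unit vector $e$. A round cylinder has $r=-\eps_e$ and $w=0$, and $(\eps_e\wedge\eps_e)_W=0$. Let $-s$ be the smallest eigenvalue of $r$, let $e_1$ be a corresponding unit eigenvector, and set $x=1-s$ and $\eps=\eps_{e_1}$. Then $r=-s\eps+\rho$, where $\rho$ is trace-free on $e_1^\perp$. Define
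\[
d=\min_e|r+\eps_e|,\qquad Z=w-\tfrac1n(r\wedge r)_W,\qquad\tau=|Z| .
\]
Thus $d^2=|r|^2-\nu+2\nu x=\nu x^2+|\rho|^2$. Let $\theta=1-\frac1{L+4}$, let $B$ be the constant fixed in Step 3, and let $A=\max\{64,\frac{2B^2}{1-\theta}\}$. Set
\[
F=|r|^2+A\tau^2-\theta y^2,\qquad y=(d-B\tau)_+ .
\]
We take $\Phi=F+\theta\nu$ and $\Phi_0=(1+\theta)\nu$. Since $d^2-2B\tau d\le y^2\le d^2$,
\begin{equation}\label{Phi}
0\le\Phi-\big[(1-\theta)|r|^2+2\theta\nu s+A\tau^2\big]\le2B\tau d .
\end{equation}
So $\Phi\ge0$, with equality only at $0$. On $\{\Phi\le\Phi_0\}=\{F\le\nu\}$ we have
\begin{equation}\label{bound}
(1-\theta)d^2+A\tau^2\le2\nu x\le4x\le4 .
\end{equation}
Put $d_0=2/\sqrt{1-\theta}$. On this set $0\le x\le1$, $d\le d_0\sqrt x$ and $\tau\le\frac14$. It is therefore a compact subset of $\Omega=\{|r|<d_0+2,\ |w|<2\}$.

\emph{Step 2: convexity on $\Omega$.} As a function of $r$ and $\tau\ge0$,
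\[
F=\max_{e,\ |\Xi|\le1}\big\{|r|^2+A\tau^2-\theta|r+\eps_e-B\tau\Xi|^2\big\},
\]
where $\Xi$ ranges over symmetric two-tensors. Since $\theta|u-v|^2\le\frac{1+\theta}2|u|^2+\frac2{1-\theta}|v|^2$, the function $F-\frac{1-\theta}2|r|^2$ is convex in $(r,\tau)$. Also $0\le\partial_\tau F=O(1)$ for bounded $r$ and $\tau$. Next, $\tau$ is the maximum of $\langle T,w-\frac1nr\wedge r\rangle$ over Weyl tensors $T$ with $|T|\le1$. So $\tau+\frac2n|r|^2$ is convex in $(r,w)$.

Take two points of $\Omega$ with first components $r'$ and $r''$. At their midpoint, $\tau$ exceeds its average by at most $\frac1{2n}|r'-r''|^2$. Hence $F$ exceeds its average by at most $\big(O(\frac1n)-\frac{1-\theta}8\big)|r'-r''|^2\le0$.

\emph{Step 3: the derivative on $\{F\le\nu\}$.} By \eqref{weyl},
\[
(r\wedge r)_W(r)=\Big(1+\frac1{(n-1)(n-2)}\Big)|r|^2r-\frac n{n-2}(r^3)_0 .
\]
So \eqref{ode} becomes $\dot r=Z(r)+v$, where
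\[
v=-\frac r{n-1}-\frac{2(r^2)_0+(r^3)_0}{n-2}+\frac{|r|^2r}{n(n-1)(n-2)} .
\]
If $\rho=0$, substitution gives $v=\frac{sx^2}{n-1}\eps$ exactly. In general the eigenvalues of $r$ are $-s$ and $\rho_j+\frac s{n-1}$, with $\sum\rho_j=0$. Thus
\[
\tr r^k=\tr(-s\eps)^k+\tr\rho^k+O(|\rho|^2/n),\qquad k=2,3,4 .
\]
It follows that
\begin{gather}
v=\frac{sx^2}{n-1}\eps+O\Big(\frac{|\rho|}n\Big),\qquad v_{11}=\frac{sx^2}{n-1}+O\Big(\frac{|\rho|^2}{n^2}\Big),\label{v1}\\
\langle v,r\rangle=-\frac{\nu s^2x^2}{n-1}-\frac1n\sum_j\rho_j^2(1+\rho_j)^2+O\Big(\frac{|\rho|^2}{n^2}\Big).\notag
\end{gather}
Now $1+\rho_j\ge\max\{x-\frac1{n-1},\,1-d_0\sqrt x\}\ge\frac1{8d_0^2}$. Hence, for some $c_0=c_0(L)>0$,
\begin{equation}\label{v2}
\langle v,r\rangle\le-\frac{c_0}n\mathcal E,\qquad\mathcal E:=s^2x^2+|\rho|^2 .
\end{equation}

Next,
\[
\dot Z=Q(w)-\Big(1+\frac{|r|^2}n\Big)Z+\Big(\frac1{n-2}-\frac1n-\frac{|r|^2}{n^2}\Big)(r\wedge r)_W-\frac2n\big(r\wedge(Z(r)+v)\big)_W .
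\]
From $(\eps\wedge\eps)_W=0$ and \eqref{v1} we get $(r\wedge r)_W=O(|r||\rho|)$ and $(r\wedge v)_W=O(|r||\rho|/n)$. The bilinear form of $Q$ is bounded independently of $n$, so $Q(w)=Q(Z)+O(\tau/n+|r||\rho|/n^2)$. Lemma \ref{lemcubic} and $\tau\le\frac14$ now give
\begin{equation}\label{tau}
\dot\tau\le-\tfrac12\tau+O(|r||\rho|/n^2).
\end{equation}

If the smallest eigenvalue of $r$ is multiple, choose $e_1$ so that $\dot x=\dot r_{11}$. Put $\omega=\theta y/d\in[0,\theta]$, with $\omega=0$ if $y=0$. Then
\[
\tfrac12\dot F=(1-\omega)\langle r,\dot r\rangle-\omega\nu\dot r_{11}+(A\tau+\theta By)\dot\tau .
\]
We have $\langle Z(r),r\rangle=\frac12\langle Z,(r\wedge r)_W\rangle$ and $Z(r)_{11}=Z(\rho)_{11}$. So $Z(r)$ contributes at most $C_1\tau d$ to the first two terms, where $C_1$ depends only on $d_0$. Fix $B$ by $\theta B=2C_1+2$. As $A\ge2B^2$,
\[
\tfrac A2\tau+\theta Bd\le A\tau+\theta By\le A\tau+Bd .
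\]
Combining this with \eqref{v1}, \eqref{v2} and \eqref{tau} gives
\[
\tfrac12\dot F\le-\tfrac A4\tau^2-\tau d-\frac{(1-\theta)c_0}n\mathcal E-\frac{\omega sx^2}n+O\Big(\frac{|\rho|^2+(\tau+d)|r||\rho|}{n^2}\Big).
\]
Since $d|r|=O(sx+|\rho|)$, the last term is $O((\tau^2+\mathcal E)/n^2)$. For large $n$ we conclude that
\begin{equation}\label{Fdot}
\tfrac12\dot F\le-\tau(\tau+d)-\frac{(1-\theta)c_0}{2n}\mathcal E-\frac{\omega sx^2}n .
\end{equation}
The continuous function $\tau^2+\mathcal E$ vanishes only at $0$ and at the cylinders, where $F=\nu$. Near $0$ the quantities $x,d,\omega$ are bounded below, so \eqref{Phi} and \eqref{Fdot} give $\dot\Phi\le-\eta\Phi$ there. By compactness, $\Phi$ satisfies the assumptions of Lemma \ref{lemconv}.

\emph{Step 4: the initial metric.} Where $\lambda=0$, the hypotheses give $R=0$. Elsewhere they give $d^2\le(L+4)x$ and $\tau\le(\epsilon_1+O(1/n))\sqrt x$. Hence, for small $\epsilon_1$ and large $n$,
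\[
F-\nu\le(1-\theta)d^2+2B\tau d+A\tau^2-2x\le-\tfrac12x .
\]
Since $x>0$ at some point, Lemma \ref{lemconv} applies.
\end{proof}

\section{Sphere theorems for Lagrangian submanifolds in K\"ahler manifolds}

\begin{proof}[Proof of Theorem A]
First let $n\ge9$. By Lemma \ref{lemRic}, \eqref{eA} and \eqref{trace},
\[
\sqrt{\tfrac{n-1}n}\,|\mathring{Ric}|\le(n-1)\big(\lambda-(n-2)\Lambda\big)=\lambda-\tfrac{n-2}nS ,
\]
strictly at some point. Lemma \ref{lemW} shows that Theorem C applies.

Now let $4\le n\le8$. From $(n-2)\Lambda\le\lambda$ and \eqref{trace} we get $0\le S\le n\Lambda$. Fix an orthonormal four-frame, and let the subscript $4$ denote the trace over it. By \eqref{split} and \eqref{trace},
\[
\mathcal I(R)=2P_4+\mathcal I(U),\qquad Ric_4=(n-2)P_4+2n\Lambda-G_4 .
\]
Lemma \ref{lemSS} and \eqref{eA} give
\[
\tfrac{n-2}2\,\mathcal I(R)\ge Ric_4-2n\Lambda-\tfrac{n-5}3G_4\ge(2n-8)\Lambda-\tfrac{n-5}3G_4 .
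\]
For $n=4$ the right side is $\frac13G_4\ge0$. For $5\le n\le8$ it is at least $\frac13(n-3)(8-n)\Lambda\ge0$, because $G_4\le S\le n\Lambda$. The second inequality is strict where \eqref{eA} is strict. Lemma \ref{lemPIC} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $C=C(t_0)$ be given by Lemma \ref{lemB}, and let $\epsilon_1,n_1$ be given by Theorem D with $L=C$. Take $\epsilon=\min\{\frac1{100},\frac1{n_1},\frac{\epsilon_1}{\sqrt C}\}$. If $t_0\le t\le\epsilon n$, then $n\ge n_1$, and Lemma \ref{lemB} gives the hypotheses of Theorem D.
\end{proof}

For $t=\sqrt{3n-2}$ we have $a_t=0$ and $b_t=2t-2$. Together with Example \ref{ex1} below, this proves Corollary \ref{corB}.

\section{Sphere theorems for Legendrian submanifolds in Sasaki manifolds}

Let $M^n$ be Legendrian in a Sasaki manifold $(N^{2n+1},\phi,\xi,\eta,\bar g)$. Then $\BB$ has no component along $\xi$, and $\sigma=\langle\BB(\cdot,\cdot),\phi\,\cdot\rangle$ is symmetric \cite[Section 2]{SS}. So \eqref{gauss} holds. The proofs above use nothing else about the immersion, and we obtain the following.

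\begin{theorem}
Theorems A and B hold for closed Legendrian submanifolds of Sasaki manifolds. In a Sasaki space form $N^{2n+1}(c)$ one may take $\kappa=\frac{c+3}4$. In particular, for large $n$, a closed Legendrian submanifold of $\mathbb S^{2n+1}$ with $|\BB|^2<2\sqrt{3n-2}-2$ is diffeomorphic to a spherical space form.
\end{theorem}

In the examples $\kappa=1$. The Hopf projection turns a Legendrian immersion into $\mathbb S^{2n+1}$ into a Lagrangian immersion into $\mathbb{CP}^n(4)$ with the same metric and cubic form, so they apply in both settings.

\begin{example}\label{ex1}
The Calabi product (see \cite{LS})
\[
(s,y)\longmapsto\frac1{\sqrt{1+t}}\Big(\sqrt t\,e^{is/\sqrt t}y,\ e^{-i\sqrt t\,s}\Big),\qquad(s,y)\in\mathbb R\times\mathbb S^{n-1},
\]
has $\sigma_{111}=(1-t)/\sqrt t$ and $\sigma_{1jj}=1/\sqrt t$ for $j\ge2$. Hence
\[
|\HH|=\frac{n-t}{\sqrt t},\qquad|\BB|^2=t-2+\frac{3n-2}t=a_t|\HH|^2+b_t .
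\]
For rational $t$ it descends to $\mathbb S^1\times\mathbb S^{n-1}$. By density, neither $a_t$ nor $b_t$ can be increased in Theorem B, for any $t$.
\end{example}

\begin{example}\label{ex2}
We use the construction from Legendre curves in \cite{CLU}. Let $n\ge5$ and $f(u)=\frac{3n}2\tan^2u$. Solve $u''=-ff_u$ with $u(0)=0$ and $u'(0)=1$. Then $u'^2+f^2=1$, and $u$ first returns to $0$ at some $s=\ell$. Put $p=f\cot u$ and $q=f\tan u$, and choose $\alpha_1,\alpha_2$ with $\alpha_1'=p$ and $\alpha_2'=-q$. About $0$ and $\ell$, the function $u$ is odd and the $\alpha_j$ are even. So
\[
(s,x,y)\longmapsto\big(e^{i\alpha_1}\sin u\;x,\ e^{i\alpha_2}\cos u\;y\big),\qquad(s,x,y)\in[0,\ell]\times\mathbb S^1\times\mathbb S^{n-2},
\]
defines a smooth Legendrian immersion of $\mathbb S^2\times\mathbb S^{n-2}$. Up to symmetry, the nonzero components of $\sigma$ are $\sigma_{111}=3p+q$, $\sigma_{122}=p$ and $\sigma_{1jj}=-q$ for $j\ge3$. The eigenvalues of $Ric-(n-1)g$ are
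\[
2p^2-(3n-7)pq-2(n-2)q^2,\qquad2p^2-(n-3)pq,\qquad-4pq+(n-5)q^2 .
\]
Since $0\le q\le\frac{2p}{3n}$ and $pq=f^2\le1$, we get $Ric\ge n-5$. Also $|\HH|^2\le16p^2\le24n$, so $1\le\Lambda\le1+\frac{24}{n+2}$. Hence $Ric>(n-29)\Lambda$ on this simply connected manifold, which is not a sphere.
\end{example}

\begin{example}\label{ex3}
We end with two pointwise comparisons.

Let $n\ge13$ be odd. Take $\sigma_{111}=2h$ and $\sigma_{1jj}=h$ for $j\ge2$. Add a multiple $\psi$ of $\sum_k\operatorname{Re}(x_{2k}+ix_{2k+1})^3$, normalized by $\psi_{iab}\psi_{jab}=\frac12h^2\delta_{ij}$ on $e_1^\perp$. Then $|\HH|=(n+1)h$ and $Ric\ge n-1+(n-\frac32)h^2$, so \eqref{eA} holds. But $|\BB|^2=\frac{7n+1}2h^2$ exceeds $F_n(|\HH|)$ for large $h$.

If $\sigma$ is a multiple of $\operatorname{Re}(x_1+ix_3)^3$, then $\HH=0$ and $\mathcal I(R)=4-\frac12|\BB|^2$. So Theorem B and Corollary \ref{corB} allow negative isotropic curvature.
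\end{example}

\end{document}
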